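\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[An asymptotically Chow unstable K\"ahler--Einstein manifold]
{A short proof that the Nill--Paffenholz example is asymptotically Chow unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono, Sano and Yotsutani found a toric K\"ahler--Einstein Fano sevenfold whose
invariants $\cF_{\Td^p}$, $2\le p\le7$, are all nonzero and which is
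asymptotically Chow unstable. We give a short proof by hand. The Einstein metric
is written down explicitly. The other assertions are read off from a single
polynomial, obtained by summing squares and fourth powers of integers.
\end{abstract}

\keywords{asymptotic Chow stability, K\"ahler--Einstein metric, toric Fano manifold, Futaki invariant}
\subjclass[2020]{Primary 53C55, Secondary 14L24, 14M25, 32Q20}

\maketitle

\section{Introduction}

The existence of a constant scalar curvature K\"ahler (cscK) metric on a
polarized manifold $(V,L)$ is closely tied to stability in the sense of geometric
invariant theory. Donaldson \cite{Don} showed that a cscK metric in $c_1(L)$
forces asymptotic Chow stability when $\mathrm{Aut}(V,L)$ is discrete. Mabuchi
\cite{Mab} obtained asymptotic Chow polystability without discreteness, provided
that a certain obstruction vanishes. This note concerns the example showing that
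the proviso is needed.

We begin with the definitions. Put $m=\dim V$. If $L^k$ is very ample, it embeds
$V$ in $\PP(W)$, where $W=H^0(V,L^k)^*$. The pair $(V,L^k)$ is \emph{Chow
semistable} if the origin is not in the closure of the $\mathrm{SL}(W)$-orbit of
the Chow form of the image. Otherwise it is \emph{Chow unstable}.

Futaki \cite{Fut} expressed Mabuchi's obstruction through integral invariants.
Take a K\"ahler form $\omega\in c_1(L)$, with Levi-Civita connection $\nabla$ and
curvature $\Theta=\bar\partial(g^{-1}\partial g)$ on the holomorphic tangent
bundle. For a holomorphic vector field $X$ having a zero, put
$L(X)=\nabla_X-\cL_X=\nabla X$, and let $u_X$ be the function determined by
\begin{equation}\label{eq:ham}
 i(X)\omega=-\bar\partial u_X,\qquad \int_V u_X\,\omega^m=0 .
\end{equation}
Let $\Td^p$ be the part of degree $p$ of the Todd series
$\Td(M)=\det\bigl(M/(1-e^{-M})\bigr)$ on $\mathfrak{gl}(m,\CC)$. For
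$1\le p\le m$ the number
\begin{equation}\label{eq:F}
 \cF_{\Td^p}(X)=(m-p+1)\int_V\Td^p(\Theta)\wedge u_X\,\omega^{m-p}
 +\int_V\Td^p(L(X)+\Theta)\wedge\omega^{m-p+1}
\end{equation}
does not depend on the choice of $\omega$ \cite{Fut}. For $p=1$ it is a multiple
of the classical Futaki invariant. Futaki, Ono and Sano \cite{FOS} asked whether a
cscK metric makes all of these invariants vanish. Ono, Sano and Yotsutani
\cite[Theorem 1.6]{OSY} gave a negative answer, using a manifold found by Nill and
Paffenholz \cite{NP}. We prove their theorem in the following form, in which
``all large $k$'' is replaced by ``every $k\ge1$''.

\begin{theorem}\label{thm:main}
There is a toric Fano manifold $V$ of dimension seven, with a K\"ahler--Einstein
metric in $c_1(V)$, such that $\cF_{\Td^p}\ne0$ for every $p$ with $2\le p\le7$.
Moreover, $(V,K_V^{-k})$ is Chow unstable for every $k\ge1$.
\end{theorem}

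In \cite{OSY} the metric comes from the existence theorem of Wang and Zhu
\cite{WZ}. The six invariants are evaluated by computer, by localization at $64$
fixed points; the case $p=2$ is also worked out in tables. A second computer
calculation, with the Hilbert series, confirms that they are not all zero. Suzuki
\cite{Suz} revisited the localization. Ono \cite{Ono} gave a test for Chow
instability at a fixed level $k$ in terms of the lattice points of the moment
polytope. Jin and Rubinstein \cite[\S9.4]{JR} computed barycenters of these
lattice points by computer, and deduced instability for all but at most seven $k$.
(Ono's test, combined with the Hilbert series computed in \cite{OSY}, would also
give every $k$.) Nakagawa \cite{Nak} constructed further asymptotically Chow
unstable K\"ahler--Einstein toric bundles. I know that paper only through the
account in \cite[\S2.3]{NN}, so its computations may overlap with those below.
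Chow stability of rank one spherical varieties, a class containing $V$, is treated
in general by Delcroix, Lee and Yotsutani \cite{DLY}.

Our proof uses only the $\CC^\times$-action along the fibres of the $\PP^1$-bundle
$V\to(\PP^1)^3\times\PP^3$. In Section~\ref{sec:NP} we write down the Einstein
metric by the method of Calabi \cite{Cal}, Sakane \cite{Sak} and Koiso--Sakane
\cite{KS}. In Section~\ref{sec:weight} we pair the weights $j$ and $-j$ on
$H^0(V,K_V^{-k})$. The leading terms cancel and what is left is positive, so that
the total weight is
\[
 w(k)=\tfrac{2}{45}\,k(k+1)(2k+1)^2(17k^2+17k+6).
\]
This identity is the only computation needed for the instability statements. The
six invariants are nonzero multiples of the six coefficients of $w$
(Section~\ref{sec:futaki}). Chow instability follows from $w(k)\ne0$ and
$\deg w<8$ (Section~\ref{sec:chow}). The link between $\cF_{\Td^p}$ and such
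coefficients is due to Futaki \cite{Fut}, see also \cite{DVZ}; we include its
short proof.

No fixed point data, no explicit Todd polynomials and no existence theorem for
Monge--Amp\`ere equations are used. Apart from textbook facts, we quote only the
equivariant Riemann--Roch formula and Mumford's formula for the weight of a Chow
form. Both are stated where they are needed.

Throughout, $\kappa=\sqrt{-1}/2\pi$ and $dd^c=\kappa\,\partial\bar\partial$. The
Ricci form is $\Ric\omega=-dd^c\log\det g=\kappa\tr\Theta$, which represents the
first Chern class.

\section{The Nill--Paffenholz example}\label{sec:NP}

Let
\[
 B_1=(\PP^1)^3,\quad H_1=\cO(1,1,1),\qquad B_2=\PP^3,\quad H_2=\cO(2).
\]
Then $K_{B_i}^{-1}=H_i^2$, and the Fubini--Study forms $\omega_i\in c_1(H_i)$
satisfy $\Ric\omega_i=2\omega_i$. We omit pull-backs from the notation. On
$B=B_1\times B_2$ put $A=H_1^{-1}\otimes H_2$. Let $V\to B$ be the $\PP^1$-bundle
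obtained by adding a section at infinity to the total space of $A^{-1}$. Being the
projectivization of a sum of line bundles on a toric manifold, $V$ is a toric
manifold \cite[Chapter 1]{Oda}, of dimension seven. It is the example of
\cite{NP,OSY}, although we shall not need this.

Write $V^\circ$ for the complement of the zero section and the section at
infinity. We denote a point of $V^\circ$ by $\xi\in A^{-1}$, and its coordinate in
a local holomorphic frame by $\zeta$. Give $A^{-1}$ a Hermitian metric with Chern
form $\omega_1-\omega_2$. Then the function $t=\log|\xi|^2$ on $V^\circ$ satisfies
$dd^ct=\omega_2-\omega_1$.

The next proposition is a special case of the results of \cite{KS}. For our $V$
it can be verified directly.

\begin{proposition}\label{prop:KE}
$V$ carries a K\"ahler form $\omega$ with $\Ric\omega=\omega$, invariant under
rotation of the fibres. In particular $V$ is Fano and $\omega\in c_1(V)$.
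\end{proposition}

\begin{proof}
The polynomial $\rho(z)=(4-z^2)^4-81$ is positive on $(-1,1)$ and vanishes at
$\pm1$, and $\rho'(z)=-8z(4-z^2)^3$. Set
\[
 t(z)=\int_0^z\frac{8(4-y^2)^3}{\rho(y)}\,dy .
\]
The integrand is even and positive, and has a simple pole of residue $1$ at
$y=-1$. Hence $t(z)$ is an odd diffeomorphism $(-1,1)\to\mathbb{R}$, and
$t(z)-\log(1+z)$ is smooth across $z=-1$. Let $z(t)$ be the inverse function and
put $F(t)=-\log\rho(z(t))$. Then $F$ is even, and
\begin{equation}\label{eq:ode}
 8(4-z^2)^3z'=e^{-F},\qquad F'=z .
\end{equation}
On $V^\circ$ define
\[
 \omega=2\omega_1+2\omega_2+dd^cF(t)
 =(2-z)\,\omega_1+(2+z)\,\omega_2+z'\kappa\,\partial t\wedge\bar\partial t .
\]
This is a K\"ahler form, since $|z|<1$ and $z'>0$. By \eqref{eq:ode}, $\omega^7$
is a constant multiple of
$e^{-F}\omega_1^3\wedge\omega_2^3\wedge d\zeta\wedge d\bar\zeta/|\zeta|^2$.
Therefore $\Ric\omega=dd^cF+2\omega_1+2\omega_2=\omega$.

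It remains to extend $\omega$ over the two sections. Near $z=-1$, the function
$r=e^t$ is $1+z$ times a smooth positive function of $z$. So
$d(F+t)/dr=(1+z)/r$ is a smooth positive function of $r$ near $r=0$. Thus
$F+t=G(r)$ with $G$ smooth at $0$ and $G'(0)>0$, and
\[
 \omega=3\omega_1+\omega_2+dd^c\,G(|\xi|^2)
\]
is smooth and positive along the zero section. Replacing $\xi$ by $\xi^{-1}\in A$
changes $t$ to $-t$ and exchanges the roles of $\omega_1$ and $\omega_2$. As $F$
is even, the same argument applies at infinity. The equation $\Ric\omega=\omega$
then holds on $V$ by continuity.
\end{proof}

\section{The weights of the anticanonical sections}\label{sec:weight}

From now on $X=\zeta\,\partial/\partial\zeta$ is the holomorphic vector field on
$V$ that generates scalar multiplication in the fibres. For $k\ge1$, let $w(k)$ be
the trace of the Lie derivative $\cL_X$ on $H^0(V,K_V^{-k})$.

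\begin{proposition}\label{prop:w}
For every $k\ge1$,
\begin{equation}\label{eq:w}
\begin{split}
 w(k)&=\tfrac{2}{45}\,k(k+1)(2k+1)^2(17k^2+17k+6)\\
 &=\tfrac{2}{45}\,(68k^6+204k^5+245k^4+150k^3+47k^2+6k).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
A local frame $\beta$ of $K_B^{-1}$ gives an $X$-invariant local section
$X\wedge\beta$ of $K_V^{-1}$, with simple zeros along $\zeta=0$ and $\zeta=\infty$
and no other zeros. Laurent expansion in $\zeta$ shows that the holomorphic
sections of $K_V^{-k}$ are locally the sums
\[
 \sum_{j=-k}^{k}f_j\,\zeta^j\,(X\wedge\beta)^k ,
\]
with $f_j$ holomorphic on the base. The operator $\cL_X$ multiplies the $j$-th
term by $j$. Since $\zeta$ is a local frame of $A$, the expressions
$f_j\zeta^j\beta^k$ patch to a section of $K_B^{-k}\otimes A^j$. The eigenspace
with eigenvalue $j$ is therefore
\[
 H^0(B_1,H_1^{2k-j})\otimes H^0(B_2,H_2^{2k+j}),\qquad -k\le j\le k .
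\]
With $N=2k+1$, its dimension is
\[
 n_j=(N-j)^3\binom{2(N+j)+1}{3}
 =\tfrac43(N^2-j^2)^3-\tfrac13(N^2-j^2)(N-j)^2 .
\]
The first term on the right is even in $j$. Hence
\begin{equation}\label{eq:pair}
 n_j-n_{-j}=\tfrac43\,Nj\,(N^2-j^2).
\end{equation}
Put $s=k(k+1)$. Then $N^2=4s+1$, $\sum_{j=1}^kj^2=sN/6$ and
$\sum_{j=1}^kj^4=sN(3s-1)/30$, so
\[
 w(k)=\sum_{j=1}^kj\,(n_j-n_{-j})
 =\tfrac43N\Bigl(N^2\,\frac{sN}{6}-\frac{sN(3s-1)}{30}\Bigr)
 =\tfrac2{45}\,sN^2(17s+6). \qedhere
\]
\end{proof}

\section{Computation of $\cF_{\Td^p}$}\label{sec:futaki}

We use the equivariant Riemann--Roch formula in the form of Berline and Vergne
\cite{BV}, \cite[Chapter 8]{BGV}. For powers of the anticanonical bundle it reads
as follows. Suppose that $X$ generates a holomorphic $\CC^\times$-action on a
compact K\"ahler manifold $V$ of dimension $m$, and that the unit circle acts by
isometries. Then, for every integer $k$ and all small $\tau$,
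\begin{equation}\label{eq:RR}
 \sum_q(-1)^q\tr\bigl(e^{-\tau\cL_X}\,\big|\,H^q(V,K_V^{-k})\bigr)
 =\kappa^m\int_V e^{k\tr(\tau L(X)+\Theta)}\,\Td(\tau L(X)+\Theta).
\end{equation}

We return to our example, for which $m=7$.

\begin{lemma}\label{lem:coef}
For $1\le p\le m$, the coefficient of $k^{m+1-p}$ in $w(k)$ equals
\[
 -\frac{\kappa^{p-1}}{(m+1-p)!}\,\cF_{\Td^p}(X).
\]
\end{lemma}

\begin{proof}
We compute with the metric of Proposition~\ref{prop:KE}, so that
$\omega=\kappa\tr\Theta$. In local coordinates $L(X)=\partial X+i(X)g^{-1}\partial g$,
whence $\bar\partial L(X)=-i(X)\Theta$. Also $\tr L(X)$ is the divergence of $X$,
so its integral is zero. By \eqref{eq:ham} it follows that $u_X=\kappa\tr L(X)$.

Put $R=L(X)+\Theta$, so that $u_X+\omega=\kappa\tr R$. The terms of top degree in
$\Td^p(R)\wedge(u_X+\omega)^{m+1-p}$ are those containing exactly one factor $u_X$
or $L(X)$. These are the two integrands of \eqref{eq:F}. Thus
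\begin{equation}\label{eq:FM}
 \cF_{\Td^p}(X)=\kappa^{m+1-p}\int_V\Td^p(R)\wedge(\tr R)^{m+1-p}.
\end{equation}
(This identity also appears in \cite[Lemma 3.1]{OSY}.)

Now compare the coefficients of $\tau$ in \eqref{eq:RR} for $k\ge1$. On the left
we get $-w(k)$, because the higher cohomology is zero by Kodaira vanishing. On the
right, a homogeneous polynomial of degree $d$ in $\tau L(X)+\Theta$ integrates to a
multiple of $\tau^{d-m}$, so only $d=m+1$ contributes. Hence
\[
 -w(k)=\kappa^m\sum_{p=0}^{m+1}\frac{k^{m+1-p}}{(m+1-p)!}
 \int_V\Td^p(R)\wedge(\tr R)^{m+1-p},
\]
and \eqref{eq:FM} gives the lemma.
\end{proof}

By \eqref{eq:w}, the coefficients of $k^6,k^5,\dots,k$ in $w(k)$ are all positive.
Therefore $\cF_{\Td^p}(X)\ne0$ for $p=2,3,\dots,7$. The values are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 p&2&3&4&5&6&7\\ \hline
 -\kappa^{p-1}\cF_{\Td^p}(X)&2176&1088&784/3&40&188/45&4/15
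\end{array}
\]

\begin{remark}
In the notation of \cite[\S3]{OSY}, where powers of $\kappa$ are suppressed, $X$
corresponds to $a_i=b_i=0$ and $c=1$. The table agrees with the arXiv version of
that paper for $p=2,3,4,5,7$. For $p=6$ it gives $126336$ in place of the constant
$82176$ printed there. As a check, take $k=-1$ in \eqref{eq:RR}. The only
cohomology is $H^7(V,K_V)$, on which the action is trivial, so the polynomial $w$
must vanish at $-1$. Given the other five values, this forces ours for $p=6$.
\end{remark}

\section{Chow instability}\label{sec:chow}

We use the following formula of Mumford \cite[Proposition 2.11]{Mum}. Let
$Y\subset\PP(W)$ be an $m$-dimensional subvariety preserved by a one-parameter
subgroup $\lambda$ of $\mathrm{SL}(W)$. For large $r$, the total weight of
$\lambda$ on the degree $r$ part of the homogeneous coordinate ring of $Y$ has the
form
\[
 e\,\frac{r^{m+1}}{(m+1)!}+O(r^m),
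\]
and $\lambda(\tau)$ multiplies the Chow form of $Y$ by $\tau^{\pm e}$, the sign
being a matter of convention. In particular, if $e\ne0$, then the origin lies in
the closure of the orbit of the Chow form.

Fix $k\ge1$. An ample line bundle on a compact toric manifold is very ample
\cite[Chapter 2]{Oda}, so $K_V^{-k}$ embeds $V$ in $\PP(W)$, with
$W^*=H^0(V,K_V^{-k})$. Put $h(k)=\dim W$. Let $\lambda(\tau)$ act on the
$j$-eigenspace of $\cL_X$ in $W^*$ by $\tau^{\,h(k)j-w(k)}$. Its determinant is
$1$. Up to a scalar it is the pull-back under multiplication of the fibres by
$\tau^{h(k)}$, so it preserves the image of $V$.

For large $r$, the degree $r$ part of the homogeneous coordinate ring is
$H^0(V,K_V^{-kr})$. There $\lambda$ acts on the $j$-eigenspace with weight
$h(k)j-r\,w(k)$, so its total weight is
\[
 h(k)\,w(kr)-r\,w(k)\,h(kr).
\]
By Proposition~\ref{prop:w}, the first term has degree $6$ in $r$, and $w(k)>0$.
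Since $h$ is a polynomial of degree $7$, the second term has degree exactly $8$ in
$r$. Hence $e\ne0$, and $(V,K_V^{-k})$ is Chow unstable. Together with
Sections~\ref{sec:NP} and~\ref{sec:futaki}, this proves Theorem~\ref{thm:main}.
\qed

\begin{remark}
The proof shows why the example works. Let $B_1,B_2$ be any two
K\"ahler--Einstein Fano threefolds with $K_{B_i}^{-1}=H_i^2$, and put
$d_i=c_1(H_i)^3$. Proposition~\ref{prop:KE} holds with the same proof, because the
equation \eqref{eq:ode} does not involve the degrees $d_i$. The weights do involve
them. Riemann--Roch gives $\dim H^0(B_i,H_i^{n-1})=n+d_i(n^3-n)/6$ for $n\ge1$,
and \eqref{eq:pair} becomes
\[
 n_j-n_{-j}=\tfrac23\,(d_2-d_1)\,Nj\,(N^2-j^2).
\]
So whenever $d_1\ne d_2$, the invariants $\cF_{\Td^2},\dots,\cF_{\Td^7}$ are all
nonzero and every pluri-anticanonical embedding is Chow unstable. The
Nill--Paffenholz example is the case $(d_1,d_2)=(6,8)$.
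\end{remark}

\end{document}
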